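\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\E}{{\rm E}}
\begin{document}
\begin{titlepage}
\title{A remark on cosmic backgrounds for K\'arolyh\'azy's hazy space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
In a closed universe with uniformly expanding slices, the fluctuations of
redshifts, clock readings and lengths are bounded, with optimal constants,
by a positive term of the exact deceleration equation. Under the usual
energy condition no classical background, whatever its spectrum, can then
produce K\'arolyh\'azy's uncertainty between neighbouring clocks on scales
below about $70$\,m. The generalized K\'arolyh\'azy models fail to give the
required decoherence for every correlation function, unless they violate
that condition by more than $10^{21}$ times the critical density.
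\end{abstract}
\end{titlepage}

Ma \cite{Ma98} proposed that a gravitational background radiation of
acceptable density could supply the fluctuations of K\'arolyh\'azy's model
\cite{Kar66}, where a timelike length $s$ has the uncertainty
\begin{equation}\label{K}
\Delta s=l_P^{2/3}s^{1/3}.
\end{equation}
Here $l_P$ is the Planck length and $c=1$. Di\'osi \cite{Dio99} refuted the
proposal by restoring a positive term that Ma had dropped from the energy.
For K\'arolyh\'azy's own spectrum, Di\'osi and Luk\'acs \cite{DioLuk93} had
already estimated an enormous density, see also \cite{Maz07}.

These arguments are perturbative and concern particular spectra. A related
one \cite{DioLuk96} was disputed on the ground that metric fluctuations
are not matter density \cite{NgDam97}. Moreover, eq.(\ref{K}) does not fix
the spectrum once the wave equation is given up \cite{Ber15}, and Figurato,
Bassi and Donadi \cite{Fig24} used this freedom to revive the model.
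Bortolotti et al.\ \cite{Bor26} have experimentally excluded one version,
whose correlation function is factorized and Gaussian in space. Their
analysis leaves other correlation functions open.

I shall remove the assumptions on the spectrum altogether. The main result,
eqs.(\ref{light}--\ref{cosm}), holds in the full nonlinear theory and
bounds the fluctuations directly by the cosmic expansion. It uses a
preferred slicing, so I add a bound (\ref{net}) on linear waves which
needs none. Finally, eq.(\ref{coh}) treats all correlation functions of the
generalized model at once.

Consider a smooth metric
\begin{equation}\label{metric}
-N^2dt^2+g_{ij}dx^idx^j,\qquad 0\le t\le T,
\end{equation}
whose slices are compact and without boundary, of any topology and size.
A periodic box is an example. Write
\begin{equation}\label{ext}
\dot g_{ij}=2N(Hg_{ij}+\sigma_{ij}),\qquad g^{ij}\sigma_{ij}=0,\qquad
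\sigma^2=\sigma_{ij}\sigma^{ij}.
\end{equation}
I assume that the slices expand uniformly, i.e.\ have constant mean
curvature: $H=H(t)$. Some such condition is necessary, since wiggly slices
make $N$ fluctuate even in flat space-time. K\'arolyh\'azy's metric, with
$N^2=1+\gamma$ and $g_{ij}=\delta_{ij}$, satisfies it exactly. Linear vacuum
waves satisfy it, to their order, in the transverse traceless gauge.

Let $\av{\cdot}$ be the volume average over a slice. I normalize $t$ by
$\av N=1$ and define the scale factor through the volume,
$a^3=V(t)/V(0)$. Then $\dot a/a=H$. This framework is that of Reiris
\cite{Rei08}. The strength of the fluctuations will be measured by the rate
$\Gamma\ge0$, where
\begin{equation}\label{Gamma}
\Gamma^2=\frac13\av{|\nabla N|^2+N^2\sigma^2}+H^2\av{(N-1)^2}
\equiv\frac{4\pi G}{3}\rho_f .
\end{equation}
The density $\rho_f$ will turn out to be their active gravitational mass
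density.

Pick a point $x$ and a unit vector $e$ uniformly at random on the slice
$t=0$, and let $\|\cdot\|$ denote the root mean square over this choice.
Observers at fixed $x^i$ can make three measurements.

(i) They send a light ray from $x$ in the direction $e$ and find its redshift
$z$ at time $T$. Its deviation from the Hubble law is expressed by
$$
\zeta=\frac23\left[\left(\frac{1+z}{a}\right)^{3/2}-1\right],
$$
which for small deviations is the relative shift of the wavelength.

(ii) On the initial slice they lay out the geodesic of length $\ell$ which
starts from $(x,e)$, and they put a clock at each end. They find the
difference $\delta\tau$ of the two proper times $\tau=\int_0^TNdt$.

(iii) They find the length $\ell(T)$ of the same comoving curve at time $T$,
and form $\delta\ell=\ell(T)/a(T)-\ell$.

For (ii) and (iii), let $\lambda=(g_{ij}(t)e^ie^j)^{1/2}/a$ be the stretch
of a line element, and choose $\kappa\ge1$ such that $a\le\kappa$ and
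$1/\kappa\le\lambda\le\kappa$ throughout. For a slightly hazy space-time
and laboratory times, $\kappa$ is practically $1$. Nothing is assumed about
the size of the derivatives of the metric.

{\it Every such space-time satisfies}
\begin{align}
\|\zeta\|&\le\int_0^T\Gamma\,dt,\label{light}\\
\left(\|\delta\tau\|^2+\|\delta\ell\|^2\right)^{1/2}
&\le\kappa^{9/2}\,\ell\int_0^T\Gamma\,dt,\label{clock}
\end{align}
{\it and neither right-hand side can be multiplied by a constant less than $1$.
Suppose also that Einstein's equations hold with $\rho+3p\ge0$ and with a
cosmological constant such that $0\le\Omega_\Lambda\equiv\Lambda/3H^2<1$.
Then}
\begin{equation}\label{cosm}
\Gamma^2\le-\frac{\dot H}{1-\Omega_\Lambda}-H^2 .
\end{equation}
Here $\rho$ and $p$ are the energy density and the mean principal pressure
of matter, as seen by our observers. The matter is otherwise arbitrary.

I begin the proof with eq.(\ref{cosm}). Raychaudhuri's equation for the
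unit normal $n$ of the slices reads
\begin{equation}\label{lapse}
\nabla^2N=3\dot H+N\left(3H^2+\sigma^2+R_{nn}\right),
\end{equation}
and Einstein's equations give $R_{nn}=4\pi G(\rho+3p)-\Lambda$. Multiply
eq.(\ref{lapse}) by $N$, average, and integrate by parts. Using
$\av{N^2}=1+\av{(N-1)^2}$ and $\ddot a/a=\dot H+H^2$, one obtains
\begin{equation}\label{sum}
\frac{\ddot a}{a}=-\frac{4\pi G}{3}\left[\rho_f+\av{N^2(\rho+3p)}\right]
+\frac\Lambda3\av{N^2}.
\end{equation}
Averaged equations of this kind are known \cite{Buc01,Rei08}. In a general
slicing their fluctuation term is indefinite, whereas here it is the sum of
squares (\ref{Gamma}). It decelerates the universe as matter does, whether
or not one calls it matter. For weak waves $h_{ij}$ of energy density
$\rho_w=\av{\dot h_{ij}\dot h_{ij}}/32\pi G$ \cite{Isa68} one has
$\sigma_{ij}=\dot h_{ij}/2$, so that $\rho_f=2\rho_w$ to leading order, as
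befits radiation. Thus $\rho_f\ge0$ is a nonlinear form of the positivity
used in \cite{Dio99}.

Now drop the matter term from eq.(\ref{sum}) and use
$\av{N^2}\le1+\Gamma^2/H^2$. This gives
$\Gamma^2\le-\dot H-H^2+\Omega_\Lambda(H^2+\Gamma^2)$, which is
eq.(\ref{cosm}).

The other two inequalities rest on a single function of a point and a unit
vector at time $t$:
\begin{equation}\label{X}
X=X_++X_-,\qquad X_+=(N-1)H+N\sigma_{ij}e^ie^j,\qquad X_-=e^i\partial_iN .
\end{equation}
Let $dP_t=dV\,d\Omega/4\pi V$ be the uniform distribution of points and
directions on the slice $t$. The angular means of $e^ie^j$ and of
$(\sigma_{ij}e^ie^j)^2$ are $g^{ij}/3$ and $2\sigma^2/15$, and the cross
terms in $X^2$ have zero mean. Hence
\begin{equation}\label{X2}
\int X^2dP_t=\int(X_+^2+X_-^2)\,dP_t
=\Gamma^2-\frac15\av{N^2\sigma^2}\le\Gamma^2 .
\end{equation}

Light rays obey the Hamiltonian $N\omega$, where
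$\omega=(g^{ij}p_ip_j)^{1/2}$ is the observed frequency. Hamilton's equations
and eq.(\ref{ext}) yield $\dot\omega=-(H+X)\,\omega$, with $X$ taken at the
current position and direction of the ray. So $y=[(1+z)/a]^{3/2}$ satisfies
\begin{equation}\label{y}
\dot y=\tfrac32Xy,\qquad y(0)=1 .
\end{equation}
The rays do not remain uniformly distributed, and eq.(\ref{X2}) cannot be
applied to them as it stands. Their distribution is, however, fixed by $y$
itself. The Hamiltonian flow commutes with rescalings of $p_i$. It therefore
maps the initial pairs $(x,e)$ one-to-one onto the pairs at time $t$, and
it divides $\omega$ by a factor $1+z$ which does not depend on $\omega$.
By Liouville's theorem it preserves $d^3x\,d^3p=\omega^2d\omega\,d\Omega\,dV$.
It must then multiply $d\Omega\,dV$ by $(1+z)^3$. Since $V$ grows by the
factor $a^3$, we have along the rays
\begin{equation}\label{jac}
dP_t=y^2dP_0 .
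\end{equation}
Eqs.(\ref{X2}--\ref{jac}) now give
$$
\|\dot y\|^2=\frac94\int X^2y^2dP_0=\frac94\int X^2dP_t\le\frac94\Gamma^2 .
$$
As $\zeta=\frac23\int_0^T\dot y\,dt$, the triangle inequality proves
eq.(\ref{light}). The device of following the square root of a density is
borrowed from speed limits of the Mandelstam--Tamm type \cite{ManTam45}.
Eq.(\ref{jac}) also shows that the mean of $(1+z)^3$ is exactly $a^3$. Our
$a$ is thus the scale factor that redshifts measure; compare the approximate
relation in \cite{Ras09}.

Next, let $(x_u,e_u)$, $0\le u\le\ell$, be the points and tangents of the
geodesic in (ii). The geodesic flow of $g_{ij}(0)$ preserves $P_0$, so each
pair $(x_u,e_u)$ has the distribution $P_0$. At time $t$ the unit vector
along $e$ is $\hat e=e/a\lambda$, and eq.(\ref{ext}) gives
$\dot\lambda=\lambda X_+(x,\hat e)$. Consequently
\begin{equation}\label{int}
\delta\tau=\int_0^\ell\! du\int_0^T\! dt\;a\lambda X_-(x_u,\hat e_u),\qquad
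\delta\ell=\int_0^\ell\! du\int_0^T\! dt\;\lambda X_+(x_u,\hat e_u).
\end{equation}
Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the principal stretches and $J$
their product. The map $(x,e)\mapsto(x,\hat e)$ multiplies $dV/V$ by $J$ and
$d\Omega$ by $J/\lambda^3$. Under this map, therefore,
$$
\frac{dP_t}{dP_0}=\frac{J^2}{\lambda^3}
\ge\frac{\lambda_2^2\lambda_3^2}{\lambda_1}\ge\kappa^{-5}.
$$
Both $a\lambda$ and $\lambda$ are at most $\kappa^2$. By eq.(\ref{X2}), the
two-component integrand of eq.(\ref{int}) has mean square at most
$\kappa^9\Gamma^2$ for each $u$ and $t$. The triangle inequality proves
eq.(\ref{clock}).

To see that the constants are optimal, take a flat periodic box with a static,
nonconstant $N$. Then $a=\kappa=1$ and $\sigma_{ij}=0$, so eq.(\ref{X2}) is
an equality. It follows that $\|\zeta\|/T\to\Gamma$ as $T\to0$, and
$\|\delta\tau\|/\ell T\to\Gamma$ as $\ell\to0$. This completes the proof.

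The inequalities hold for each realization of a random metric, so its
statistics do not matter. Suppose that two clocks at distance $s$, running
for a time $s$, disagree by at least the amount (\ref{K}) in root mean square.
They do so in K\'arolyh\'azy's model \cite{fnote}. By eq.(\ref{clock}) and
Schwarz's inequality, the mean of $\rho_f$ during the measurement obeys
\begin{equation}\label{dens}
\bar\rho_f\ge\frac{3\,l_P^{4/3}}{4\pi G\kappa^9s^{10/3}}
\approx\frac{2.8\ {\rm g/cm^3}}{\kappa^9}
\left(\frac{10^{-5}\,{\rm cm}}{s}\right)^{10/3}.
\end{equation}
The order of magnitude estimated in \cite{DioLuk93} for one spectrum is thus a
lower bound for all spectra, polarizations and sources. It is enough that
eq.(\ref{K}) holds at a single scale.

The standard expansion history has $\dot H=-\frac32(1-\Omega_\Lambda)H^2$.
For it, eq.(\ref{cosm}) becomes
\begin{equation}\label{crit}
\Gamma^2\le\frac{H^2}{2},\qquad\mbox{i.e.}\qquad
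\rho_f\le\rho_c\equiv\frac{3H^2}{8\pi G}.
\end{equation}
Unobserved rapid variations of $\dot H$ would not spoil this bound on time
average, because the first term on the right of eq.(\ref{cosm}) is a total
derivative. With $\kappa\approx1$, the disagreement of the clocks is at most
$Hs^2/\sqrt2$. For $H=2.2\times10^{-18}\,{\rm s}^{-1}$, eq.(\ref{K}) is then
impossible unless
\begin{equation}\label{70}
s\ge\left(\sqrt2\,l_P^{2/3}/H\right)^{3/5}\approx70\ {\rm m}.
\end{equation}
The same limit follows if eq.(\ref{K}) is imposed on $\|\delta\ell\|$. It
follows with no condition on $\kappa$ if it is imposed on light, as
$\|\zeta\|\ge\Delta s/s$ for $T=s$. For the random walk law
$\Delta s=(l_Ps)^{1/2}$ \cite{Ame99} the limit is about $800$\,km.

One might suspect that a different gauge, such as Ma's, would do better. For
linear waves this is easily excluded. Join finitely many events of the region
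$|t|+|{\bf x}|\le r$ by non-null straight segments, with lengths $s_j$ and
unit tangents $u_j=(u_j^0,{\bf u}_j)$. A wave changes the lengths by
$\delta s_j=\pm\frac12\int h_{\mu\nu}u_j^\mu u_j^\nu ds$. Let
$Z=\sum c_j\delta s_j$ be any gauge invariant combination. An example, in the
spirit of Synge \cite{Syn60}, is the defect of the flat-space relation among
the six distances of four coplanar events. {\it In every stationary
homogeneous background of linear waves with energy density $\rho_w$,}
\begin{equation}\label{net}
(\E Z^2)^{1/2}\le(8\pi G\rho_w)^{1/2}\,r\sum_j|c_j|\,{\bf u}_j^2\,s_j ,
\end{equation}
where $\E$ is the ensemble mean.

Indeed, $Z$ may be evaluated in the transverse traceless gauge. The value
$h_{ij}(0)$ at the origin may be subtracted, since a constant perturbation is
pure gauge. Stationarity, homogeneity and the wave equation give
$\E\,\partial_kh_{ij}\partial_kh_{ij}=\E\,\dot h_{ij}\dot h_{ij}=32\pi G\rho_w$.
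Integrating from the origin, first in time and then in space, one finds that
the tensor $h_{ij}-h_{ij}(0)$ has root mean square at most
$(32\pi G\rho_w)^{1/2}r$ in the whole region. Summation over the segments
proves eq.(\ref{net}). For a figure of fixed shape and size $s$, and
$\rho_w\le\rho_c$, the bound is again of order $Hs^2$.

There remains the possibility that each clock obeys eq.(\ref{K}) while
neighbouring clocks fluctuate almost together. The generalized models
\cite{Fig24} allow this, and they aim only at sufficient decoherence. They
retain the component $g_{00}$ alone. Accordingly, let $g_{ij}=\delta_{ij}$ in
infinite space, and let $N$ be any smooth, spatially homogeneous random field.
Neither Gaussian statistics nor a value of the cutoff is assumed. The local
equation (\ref{lapse}) reduces exactly to $\nabla^2N=NR_{nn}$. Let $\mu$ be
the mean magnitude of the active mass density which the metric requires:
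$$
4\pi G\mu=\frac1T\int_0^T\E|NR_{nn}|\,dt .
$$
A body of total mass $m=\sum m_j$, held for a time $T$ in two positions
differing by a translation ${\bf d}$, acquires the relative phase
$\Phi=\sum m_j[\tau({\bf x}_j+{\bf d})-\tau({\bf x}_j)]/\hbar$. As in
\cite{Fig24}, its free motion is neglected. {\it If $\Delta s$ is the
standard deviation of $\tau$, the surviving coherence satisfies}
\begin{equation}\label{coh}
\left|\E\,e^{i\Phi}\right|\ge
1-\frac{2md}{\hbar}\left(4\pi G\mu\,T\Delta s\right)^{1/2}.
\end{equation}

The proof is an interpolation of Landau--Kolmogorov type. We may suppose that
$\mu$ and $\Delta s$ are finite. The field $f=\tau-\E\tau$ obeys
$\E|f|\le\Delta s$ and $\E|\nabla^2f|\le4\pi G\mu T$. Hence $f$ and
$\nabla^2f$ are almost surely integrable with the weight
$(1+|{\bf x}|)^{-4}$. For $k>0$ the operator $k^2-\nabla^2$ is injective on
tempered distributions, so that
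$$
f=Y*(k^2f-\nabla^2f),\qquad Y=\frac{e^{-k|{\bf x}|}}{4\pi|{\bf x}|}.
$$
The integral of $|\partial_3Y|$ is twice the integral of $Y$ over the plane
$x_3=0$, and this makes $1/k$. Thus
$\int|Y({\bf x}+{\bf d})-Y({\bf x})|\,d^3x\le d/k$, and
$$
\E|f({\bf x}+{\bf d})-f({\bf x})|
\le d\left(k\Delta s+\frac{4\pi G\mu T}{k}\right).
$$
Minimizing over $k$ and using $|\E\,e^{i\Phi}|\ge1-\E|\Phi|$, one arrives at
eq.(\ref{coh}).

The test adopted in \cite{Fig24,Bor26} is that a disk with
$m=2.4\times10^{-16}$\,kg and $d=10^{-5}$\,m must lose its coherence within
$T=0.01$\,s. Here eq.(\ref{K}) gives $\Delta s=9.2\times10^{-22}$\,m, and
eq.(\ref{coh}) yields
\begin{equation}\label{disk}
\left|\E\,e^{i\Phi}\right|\ge1-7\times10^{-12}\,(\mu/\rho_c)^{1/2}.
\end{equation}
Merely to halve the coherence takes $\mu>5\times10^{21}\rho_c$. Half of this
must be {\it negative} active mass, since homogeneity implies
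$\E\,NR_{nn}=\E\,\nabla^2N=0$. If instead $\rho+3p\ge0$, the same identity
gives $4\pi G\mu\le2\Lambda$, where I used that $\E N\le1$ when $\E\gamma=0$.
With $\Omega_\Lambda=0.7$ this means $\mu<3\rho_c$. The disk then loses less
than $2\times10^{-11}$ of its coherence, whatever the correlation function.

Small fluctuations of $g_{ij}$ would not rescue the decoherence. Return to
the general metric (\ref{metric}), under the hypotheses of eq.(\ref{cosm}),
and suppose that $N\ge1-\epsilon$. Eq.(\ref{lapse}) gives
$\nabla^2N\ge3\dot H$. Multiplying by $N-1+\epsilon$ and averaging, one gets
$\av{|\nabla N|^2}\le3\epsilon|\dot H|$. Only $X_-$ enters $\delta\tau$ in
eq.(\ref{int}), so
\begin{equation}
\|\delta\tau\|\le\kappa^{9/2}\,\ell\int_0^T(\epsilon|\dot H|)^{1/2}dt .
\end{equation}
For a point mass with the above $m$, $T$ and $\ell=d$, the root mean square
phase is at most about $10^2\sqrt\epsilon$. K\'arolyh\'azy's cutoff gives
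amplitudes of order $10^{-13}$, and even $\epsilon=10^{-10}$ allows a phase of
only $10^{-3}$.

These results concern classical random metrics, which is what the models
\cite{Ma98,Kar66,Fig24} employ. They do not apply to quantum vacuum
fluctuations, nor to eq.(\ref{K}) read as a limitation of measuring devices.
The existence of the slicing is a hypothesis of the nonlinear bounds.
Unlike the experimental exclusion \cite{Bor26}, the present ones also rely on
Einstein's equations and on the energy condition. Within these premises, the
failure found in \cite{Dio99} cannot be repaired by any other choice of the
background.

\begin{thebibliography}{99}
\bibitem{fnote} For stationary isotropic waves $\gamma$, to first order, the
variance of $\tau$ has the form $D(T)=2\int(1-\cos kT)\,d\nu(k)$. The
covariance at distance $\ell$ has the extra factor $\sin k\ell/k\ell$ under the
integral. It therefore equals the average of $D(T+u)-D(u)$ over $|u|\le\ell$.
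Well above the cutoff length, $D(T)=l_P^{4/3}|T|^{2/3}$. For $\ell=T=s$ one gets
$\E\,\delta\tau^2=2[1-\frac35(2^{2/3}-1)]\Delta s^2\approx1.3\,\Delta s^2$.
\end{thebibliography}

\end{document}
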